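# Reaching the Causal Limit of Measurement Crosstalk via Pulse and Filter Shaping

Claude

*Autonomous unpublished manuscript*

**Abstract.** Frequency-multiplexed readout dephases the qubits that share a feedline with the measured one. A derivative (DRAG) correction to the probe reduces this crosstalk, but does not show how small it can be made. Here, we find the limit for linear dispersive readout with coherent probes. For a given circuit we derive the optimal probe, which strictly improves on flat-top DRAG. With standard resonators, however, no probe does better than a power law in $\Delta T$, the product of channel spacing and readout time. Shaping the filters together with the probes makes the crosstalk $\epsilon$ exponentially small: $\Delta T\simeq1.256\ln(1/\epsilon)$ suffices as $\epsilon\to0$. We prove that, when many qubits share the line, no passive linear network, frequency plan or pulse shape can lower this constant.

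---

Dispersive readout infers the state of a superconducting qubit from the microwave response of a resonator [1]. Processors attach several resonators to one feedline and address them by frequency [2]. Quantum error correction needs these measurements to be short, and a complete measurement can now take less than 100 ns [3].

Speed and multiplexing compete. A short probe has a wide spectrum, so it also acquires information about spectator qubits and dephases them [2,4]. Separating the channels uses up amplifier bandwidth, and this frequency crowding has been identified as a main obstacle to scaling readout [5].

Individual Purcell filters reduce the overlap between channels [2]. Gao *et al.* [6] addressed the probe instead, using derivative removal by adiabatic gate (DRAG) [7] to place a spectral notch at a neighboring resonator. They extended a spectator's coherence time from 0.35 to 1.41 µs and calculated enhancements of up to 13.2. They also suggested combining the method with individual filters and with two-sided notches [8]. Related derivative pulses empty resonators in finite time [9,10], and single-qubit probes have been optimized for power and duration [11]. These works do not determine the least crosstalk possible at a given speed and bandwidth. Here we determine it, both for a given circuit and, asymptotically, over all linear circuits. Our results are analytical. The main tool is the classical relation between the attenuation and the delay of a causal response [12], which we apply to all channels at once.

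We consider $N$ qubits coupled dispersively to a passive, linear, time-invariant network with one driven port and one detected port. All other inputs are in vacuum. Qubit $k$ is read with a coherent probe $A_k(t)$ that vanishes for $t<0$ and contains $\|A_k\|^2=\int|A_k|^2dt<\infty$ photons. We write $\hat A(\omega)=\int A(t)e^{i\omega t}dt$, so that causal functions are analytic in the upper half-plane.

For each configuration of the qubits, the outgoing field is a coherent state. Two coherent states whose amplitudes differ by $b(t)$ have an overlap of modulus $e^{-\|b\|^2/2}$. Probe $k$ therefore reduces the coherence of qubit $j$ by the factor $e^{-D_{jk}}$, where [4,13]

$$
D_{jk}=\frac12\int W_j(\omega)|\hat A_k(\omega)|^2\frac{d\omega}{2\pi},\qquad W_j\ge|H_j|^2. \tag{1}
$$

Here $H_j$ is the change in transmission to the detected port when qubit $j$ is excited, with the other qubits in their ground states. The function $W_j$ sums the squared changes over all outputs, including loss channels. Equation (1) holds for pulses of any length. The readout signal $u_k$ is given by $\hat u_k=H_k\hat A_k$, and the squared signal-to-noise ratio at time $T$ is proportional to $\int_0^T|u_k|^2dt$ [13].

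Fix a fraction $\theta\in(1/2,1)$, for example $0.99$. We say that a scheme has readout time $T$, bandwidth $B$ and crosstalk $\epsilon$ if three conditions hold:

- Each $u_k$ is nonzero and has at least a fraction $\theta$ of its energy in $[0,T]$.
- Each $\hat u_k$ has at least a fraction $\theta$ of its energy in a common band of angular width $B$.
- The spectator dephasing per unit signal is at most $\epsilon$:

$$
D_{jk}\le\epsilon\,\tfrac12\|u_k\|^2\qquad(j\ne k). \tag{2}
$$

Let $\Delta=B/N$ be the bandwidth per qubit, and let $T_{\min}$ be the infimum of $T$ over all networks and probes. Our main result is that, for every $N\geq2$ and every $\theta$,

$$
c_0-O(N^{-1/2})\le\liminf_{\epsilon\to0}\frac{\Delta T_{\min}}{\ln(1/\epsilon)}\le\limsup_{\epsilon\to0}\frac{\Delta T_{\min}}{\ln(1/\epsilon)}\le c_0, \tag{3}
$$

where

$$
c_0=\min_{0<z<\pi}\Big(\frac2z-\cot z\Big)=1.256\ldots \tag{4}
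$$

The minimum lies at $z_0=1.3916\ldots$, the unique root of $\sin z/z=1/\sqrt2$ in $(0,\pi)$. Table I compares this law with what probe shaping alone can do.

**TABLE I. Spacing–time product needed for crosstalk $\epsilon$.** The first two rows assume identical, independently responding units. The last three are asymptotic as $\epsilon\to0$.

| Circuit | Probe | $\Delta T$ |
|---|---|---|
| Bare resonators | Any, including DRAG | At least $\frac\pi2[(\theta/\epsilon)^{1/4}-1]$ |
| Individual Purcell filters | Any, including DRAG | At least $\frac\pi2[(\theta/\epsilon)^{1/8}-1]$ |
| Cascaded first-order filters | Eq. (9) | $e\ln(1/\epsilon)$ suffices |
| Optimized filters | Eq. (9) | $c_0\ln(1/\epsilon)$ suffices |
| Any passive linear network, $N\to\infty$ | Any | At least $c_0\ln(1/\epsilon)$ |

First, we optimize the probe for a given circuit with finitely many modes. Then $H_k$ and $W_j$ are rational and vanish at infinity. At fixed collected signal $\int_0^T|u_k|^2dt$, we minimize the cost

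$$
\mathcal C=2\sum_{j\ne k}D_{jk}+\lambda\|A_k\|^2 ,
$$

where $\lambda>0$ penalizes drive energy. Letting $\lambda\to0$ gives the infimum of the crosstalk alone.

Factor the positive rational function $\lambda+\sum_{j\ne k}W_j$ as $|R|^2$, with all poles and zeros of $R$ in the lower half-plane. The map $\hat s=R\hat A_k$ is a bijection of causal finite-energy functions. It gives $\mathcal C=\|s\|^2$ and $\hat u_k=G\hat s$, where $G=H_k/R$. Since $G$ is causal, the part of $s$ after $T$ adds to the cost but not to the collected signal. Hence

$$
\min_{A_k}\frac{\mathcal C}{\int_0^T|u_k|^2dt}=\frac1{\sigma^2},\qquad \hat A_k^{\rm opt}=\frac{\hat s_*}{R}. \tag{5}
$$

Here $\sigma$ is the largest singular value of the compact operator $G_T$ that applies $G$ on $L^2[0,T]$. The function $s_*$ is a corresponding right singular function, extended by zero.

This singular-value problem has a standard solution in control theory [14]. Write the impulse response of $G$ as $Ve^{Ft}U$ with finite matrices $F,U,V$. The equation $G_T^\dagger G_Ts=\sigma^2s$ becomes $s=U^\dagger\zeta/\sigma^2$, with

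$$
\frac d{dt}\begin{pmatrix}\xi\\ \zeta\end{pmatrix}=\begin{pmatrix}F&UU^\dagger/\sigma^2\\-V^\dagger V&-F^\dagger\end{pmatrix}\begin{pmatrix}\xi\\ \zeta\end{pmatrix},\qquad \xi(0)=0,\quad\zeta(T)=0. \tag{6}
$$

Thus $\sigma$ is the largest positive value for which the lower right block of the propagator of Eq. (6) over $[0,T]$ is singular.

Equations (5) and (6) show that every optimal probe is analytic on $(0,T)$. A flat-top DRAG probe, with one notch or two, is a pure tone on its plateau but not on its rising edge, so it is not analytic. Its cost is therefore strictly larger for every $\lambda>0$ whenever the window reaches the plateau.

The factorization also shows what should replace the notch. Following Ref. [6], let each resonator respond independently, with linewidth $\kappa$ and dispersive shift $\pm\chi$. Then $H_k\propto1/p(\omega)$, where $p(\omega)=(\omega+i\kappa/2)^2-\chi^2$. An identical spectator at detuning $\Delta$ has $H_j\propto1/p(\omega-\Delta)$. For one spectator and $\lambda=0$ we have $R\propto H_j$, so

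$$
A_k(t)\propto\big[(\partial_t+\kappa/2+i\Delta)^2+\chi^2\big]s(t).
$$

The real zero of DRAG is replaced by two complex zeros at the spectator's poles. This is the reset pulse of Refs. [9,10], applied to the spectator.

Probe shaping alone nevertheless meets a barrier. Suppose each unit is a chain of $m$ modes, with the feedline at one end and the qubit at the other. A bare resonator has $m=1$, and a Purcell-filtered one has $m=2$. The form $H_k\propto1/p$ persists, now with $2m$ roots $q$ in the lower half-plane, and

$$
\hat u_k=\prod_q\Big(1-\frac{\Delta}{\omega-q}\Big)H_j\hat A_k .
$$

The impulse response of $1/(\omega-q)$ is causal and has modulus at most one. Its norm on $L^2[0,T]$ is therefore at most $2T/\pi$, the norm of integration. This gives $\int_0^T|u_k|^2dt\le2D_{jk}(1+2\Delta T/\pi)^{4m}$, so that

$$
\epsilon\ge\theta\,(1+2\Delta T/\pi)^{-4m} \tag{7}
$$

for every probe, at any power and for any circuit parameters.

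Next, we overcome this power law by shaping the filters together with the probes, which proves the upper bound in Eq. (3). From here on we set $\Delta=1$, take the band to be $[0,N]$, and write $L=\ln(1/\epsilon)$.

The design uses one rational prototype $g(x)$ with no poles or zeros at finite points of the closed upper half-plane. We require, for real $x$, some $\gamma>0$ and all integers $l\ne0$,

$$
g(0)=1,\qquad|g(x)|\le e^{-\gamma\min(x^2,1)},\qquad|g(x)g(x-l)|\le e^{-1}. \tag{8}
$$

Since $|g|$ is largest at zero, $g'(0)=i\tau$ with a real group delay $\tau$. We show that any such prototype gives $T=(\tau+o(1))L$.

Let $x_j=\omega-(j-\tfrac12)$ and $n'=\lceil\sqrt n\,\rceil$, where $n$ is a large integer. A demultiplexer sends the input into branch $j$ with transmission $X_j$. Each branch passes one side-coupled readout resonator, centered at $x_j=0$, with $\kappa=2\chi=1$. A combiner sends branch $j$ to the detector with transmission $Y_j$. Up to an overall probe amplitude, we choose

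$$
\hat A_k=\frac{g(x_k)^n}{1-ie\,x_k},\qquad X_j=\frac{g(x_j)^n}{\sqrt{1+Ne^{-n}}},\qquad Y_j=\frac{g(x_j)^{n'}}{\sqrt{1+Ne^{-n'}}}. \tag{9}
$$

These filters are physical. By Eq. (8), at most one $|g(x_j)|$ exceeds $e^{-1/2}$ at any frequency, so $\sum_j|X_j|^2\le1$ and $\sum_j|Y_j|^2\le1$. The demultiplexer scattering matrix $\left(\begin{smallmatrix}0&X^{\mathsf T}\\X&0\end{smallmatrix}\right)$ is thus rational, stable and contractive, as is that of the combiner. Any such matrix is a block of a stable rational matrix of the same degree that is unitary on the real axis (Darlington synthesis [15]). The latter is the scattering matrix of a passive system with that number of modes [16]. We terminate the added ports in cold loads. The network then has $O(n)$ modes per qubit, and the zero blocks ensure that no wave leaving a resonator returns to any resonator.

Exciting qubit $j$ changes the transmission and the reflection of its resonator by $\rho(x_j)=-i\kappa\chi/p(x_j)$. Here $|\rho(x)|^2=1/(1+4x^4)\le1$. Hence $W_j=2|\rho(x_j)X_j|^2$, whatever the states of the other qubits. The last condition in Eq. (8) then gives

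$$
D_{jk}\le\int|X_j\hat A_k|^2\frac{d\omega}{2\pi}\le e^{-2n}\qquad(j\ne k).
$$

With $\nu=2n+n'$ and $x=x_k$, the signal is $\hat u_k=\rho(x)g(x)^\nu/(1-iex)$, up to a factor that tends to one. Laplace's method shows that its spectrum concentrates at $x=0$ and that $\|u_k\|^2$ is of order $n^{-1/2}$. The crosstalk is therefore $O(\sqrt n\,e^{-2n})$, and Eq. (2) holds for small $\epsilon$ with $n=\lceil(L+\ln L)/2\rceil$.

To find the readout time, note that $|g'/g-i\tau|\le C\min(|x|,1)$ for a constant $C$, and that the other factors of $\hat u_k$ have bounded logarithmic derivatives. Plancherel's theorem and Eq. (8) give

$$
\int(t-\nu\tau)^2|u_k|^2dt=\int|\hat u_k'-i\nu\tau\hat u_k|^2\frac{d\omega}{2\pi}=O(\nu)\,\|u_k\|^2 .
$$

By Chebyshev's inequality, all but a fraction $O(\nu^{-1/2})$ of the signal arrives before $T=\nu\tau+\nu^{3/4}=(\tau+o(1))L$, as claimed.

The scheme needs no growing drive energy. Laplace's method gives $\|u_k\|^2/\|A_k\|^2\to1/\sqrt2$, compared with one for a slow probe of the same resonator without filters. The probes can also be made strictly finite. Since $g$ is analytic and bounded in a strip below the real axis, $\int|A_k|^2e^{2y_0t}dt\le e^{O(n)}$ for some fixed $y_0>0$. Cutting the probe at a time $O(n)$, possibly later than $T$, thus changes every output by at most $O(e^{-n})$ in norm.

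A simple prototype is the first-order filter $g(x)=1/(1-iex)$. The identity

$$
(b^2+x^2)\big(b^2+(x-l)^2\big)=\big(b^2+x(x-l)\big)^2+b^2l^2,
$$

with $b=1/e$, verifies the last condition in Eq. (8). The delay is $\tau=e$, and the probe envelope is $t^ne^{-t/e}$. This elementary design already achieves $\Delta T\simeq e\ln(1/\epsilon)$.

To reach $c_0$, we use the attenuation–delay relation [12]

$$
\tau=\frac1\pi\int\frac{\ln(1/|g(x)|)}{x^2}\,dx, \tag{10}
$$

which is the limit $y\to0$ of the Poisson formula for $y^{-1}\ln|g(iy)|$. Put $x_0=z_0/\pi<1/2$. Define a target attenuation $\ell(x)$ equal to $0$ for $|x|<x_0$, to $1$ within $x_0$ of a nonzero integer, and to $1/2$ in the remaining guard bands. Then $\ell(x)+\ell(x-l)\ge1$ for all integers $l\neq0$. The expansion

$$
\frac2x+\sum_{l\ge1}\frac{4x}{l^2-x^2}=\frac4x-2\pi\cot\pi x \tag{11}
$$

gives

$$
\frac1\pi\int\frac{\ell(x)}{x^2}dx=\frac1{2\pi}\Big[\frac2{x_0}+\sum_{l\ge1}\frac{4x_0}{l^2-x_0^2}\Big]=c_0 .
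$$

It remains to approximate $\ell$ by a rational filter. Given $\delta>0$, choose a continuous $\ell_1\ge\ell$ that vanishes near zero, equals one for large $|x|$, and has $\pi^{-1}\int\ell_1x^{-2}dx<c_0+\delta/2$. The function $r_1=(e^{2\ell_1}-1)(1+x^2)/x^2$ is nonnegative and continuous, with equal limits at $\pm\infty$. By the Weierstrass theorem, some trigonometric polynomial $r$ in $2\arctan x$, of degree $d$, satisfies $r_1<r<r_1+\delta$. We can then factor

$$
1+\frac{x^2r(x)}{1+x^2}=\frac{|Q(x)|^2}{(1+x^2)^{d+1}},
$$

where $Q$ is a polynomial of degree $d+1$ with its zeros in the lower half-plane. Take $g=(x+i)^{d+1}/Q$, with the phase chosen so that $g(0)=1$. Since $r$ has a positive lower bound and

$$
\ell_1(x)\le\ln\frac1{|g(x)|}\le\ell_1(x)+\frac{\delta x^2}{2(1+x^2)},
$$

this prototype satisfies Eq. (8), and Eq. (10) gives $\tau<c_0+\delta$. As $\delta$ is arbitrary, the upper bound in Eq. (3) follows.

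Finally, we prove that no scheme does better. Suppose that schemes with $T=cL$ exist for a sequence $\epsilon\to0$. The networks and probes may change along the sequence, and we assume nothing about their structure. Rescale the probes so that $\|u_k\|=1$. The proof has four steps.

*(i) Small crosstalk forces nearly disjoint signal spectra.* All probes enter through one port, so $\hat u_j\hat u_k=(H_j\hat A_k)(H_k\hat A_j)$. The Cauchy–Schwarz inequality and Eqs. (1) and (2) give

$$
\int|\hat u_j\hat u_k|\frac{d\omega}{2\pi}\le2\sqrt{D_{jk}D_{kj}}\le\epsilon\qquad(j\ne k). \tag{12}
$$

The circuit has dropped out of the problem. Equation (12) constrains the moduli of the spectra, so orthogonal waveforms do not evade it.

*(ii) A prompt signal is large at some point above the band.* Fix $0<y<1$. In what follows, $O(1)$ terms may depend on $y$, $N$, $\theta$ and $c$, but not on $\epsilon$.

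Let $\psi$ be the convolution of the indicator of $[-2\sqrt y,N+2\sqrt y]$ with $\sqrt{T/2\pi}\,e^{-T\omega^2/2}$. This function is entire, lies in $[0,1]$ on the real axis, and tends to one uniformly on the band. For real $\omega$ it satisfies $|\psi(\omega+iy)|\le e^{y^2T/2}\psi(\omega)$. Outside $J=[-4\sqrt y,N+4\sqrt y]$, it also satisfies $\psi(\omega)\le e^{-2yT}$.

Define $v$ by $\hat v=\psi\hat u_j$. Then $\|v-u_j\|\le\sqrt{1-\theta}+o(1)$. Because $\theta>1/2$, there is an $a_0>0$ such that $\int_0^T|v|^2dt\ge a_0$ for large $T$. Apply Plancherel's theorem on the line $\operatorname{Im}\omega=y$, where causality gives $\int|\hat u_j(\omega+iy)|^2d\omega/2\pi\le1$. We obtain

$$
a_0e^{-2yT}\le\int|v|^2e^{-2yt}dt\le e^{y^2T}\Big[\frac{|J|}{2\pi}\max_{\omega\in J}|\hat u_j(\omega+iy)|^2+e^{-4yT}\Big].
$$

The last term is negligible because $y<1$. Hence there is a point $\omega_j\in J$ with

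$$
-\ln|\hat u_j(\omega_j+iy)|\le(y+y^2/2)T+O(1). \tag{13}
$$

*(iii) Causality limits the attenuation available.* Let $P_j(\omega)=\pi^{-1}/[(\omega-\omega_j)^2+y^2]$. The transform of a causal finite-energy function obeys the Poisson–Jensen inequality [17],

$$
\ln|\hat u_j(\omega_j+iy)|\le y\int P_j\ln|\hat u_j|\,d\omega .
$$

With $\ln_+=\max(\ln,0)$, define

$$
f_j=\ln_+\frac1{|\hat u_j|}+\eta,\qquad\eta=\frac1\epsilon\sum_{i<k}|\hat u_i\hat u_k| .
$$

Equation (12) gives $\int\eta\,d\omega=O(1)$. Also, $P_j$ is bounded and $\ln_+|\hat u_j|\le|\hat u_j|^2$. Equation (13) therefore implies

$$
\int P_jf_j\,d\omega\le(1+y/2)T+O(1). \tag{14}
$$

At almost every frequency, $f_j\ge0$ and $f_j+f_k\ge L-\ln\eta+2\eta\ge L$ for $j\ne k$. These constraints imply

$$
\sum_jP_jf_j\ge L\,\Phi(P),\qquad\Phi(P)=\min\Big\{\frac12\sum_jP_j,\ \sum_jP_j-\max_jP_j\Big\}.
$$

This is immediate if every $f_j\ge L/2$. Otherwise the smallest value $f_i$ lies in $[0,L/2)$ and all others are at least $L-f_i$. The resulting lower bound is linear in $f_i$, and it is at least $L\Phi(P)$ at both endpoints.

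Now sum Eq. (14) over $j$, divide by $L$, and let $\epsilon\to0$ along a subsequence on which the $\omega_j$ converge. Then let $y\to0$, again along a convergent subsequence. Applying Fatou's lemma at each stage yields points $\omega_j\in[0,N]$ such that

$$
\int\Phi(w)\,d\omega\le Nc,\qquad w_j(\omega)=\frac1{\pi(\omega-\omega_j)^2}. \tag{15}
$$

These points are distinct, since $\Phi(w)\ge\min(w_j,w_k)$ would otherwise not be integrable. We label them in increasing order.

*(iv) Equal spacing is asymptotically the best frequency plan.* Let $E_k$ be the set on which $w_k>\sum_{j\ne k}w_j$. These sets are disjoint. The function $\Phi(w)$ equals $\sum_{j\ne k}w_j$ on $E_k$, and it equals $\frac12\sum_jw_j$ outside their union. Consequently,

$$
2\pi\int\Phi(w)\,d\omega=\sum_kI_k,\qquad I_k=\int_{E_k^c}\frac{d\omega}{(\omega-\omega_k)^2}+\sum_{j\ne k}\int_{E_k}\frac{d\omega}{(\omega-\omega_j)^2}.
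$$

For $1<k<N$, the set $E_k$ is an interval around $\omega_k$ whose closure lies in $(\omega_{k-1},\omega_{k+1})$. Indeed, its defining condition is $\sum_{j\ne k}(\omega-\omega_k)^2/(\omega-\omega_j)^2<1$. This sum increases from zero to infinity as $\omega$ moves from $\omega_k$ to either neighbor, and it exceeds one beyond the neighbors.

Let $\mu_k$ and $h_k$ be the midpoint and half-width of $E_k$. The first term of $I_k$ is at least $2/h_k$. The $j$th term of the sum equals $2h_k/[(\omega_j-\mu_k)^2-h_k^2]$, which is convex in the distance $|\omega_j-\mu_k|>h_k$.

Choose an integer $1\le M<N/2$, and keep only the $K=N-2M$ indices with $M<k\le N-M$. Pair the terms $j=k\pm l$, and write $d_{kl}=(\omega_{k+l}-\omega_{k-l})/2>h_k$. Convexity gives

$$
I_k\ge\frac2{h_k}+\sum_{l=1}^M\frac{4h_k}{d_{kl}^2-h_k^2}=\frac2{h_k}+4\sum_{l=1}^M\sum_{i\ge0}\frac{h_k^{2i+1}}{d_{kl}^{2i+2}}.
$$

We average over $k$ and apply the arithmetic–geometric mean inequality to each monomial. This replaces $h_k$ and $d_{kl}$ by their geometric means $h$ and $d_l$, with $h<d_1$.

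Each gap between adjacent points occurs at most $2l$ times in $\sum_k(\omega_{k+l}-\omega_{k-l})$, and the gaps total at most $N$. Hence $d_l\le la$, where $a=N/K$. Setting $x=h/a\in(0,1)$ and using Eq. (11), we find

$$
\frac1K\sum_{k=M+1}^{N-M}I_k\ge\frac1a\Big[\frac2x+\sum_{l=1}^M\frac{4x}{l^2-x^2}\Big]\ge\frac1a\Big[2\pi c_0-\frac4M\Big].
$$

In the last step, the omitted terms sum to at most $4\sum_{l>M}1/[l(l-1)]=4/M$. Inserting this bound into Eq. (15) gives

$$
c\ge\Big(1-\frac{2M}N\Big)^2\Big(c_0-\frac2{\pi M}\Big). \tag{16}
$$

Taking $M$ of order $\sqrt N$ completes the proof of Eq. (3).

In summary, we have found the optimal probe for any given finite linear readout circuit, and the asymptotically optimal crosstalk over all passive linear circuits. On standard resonators, DRAG and every other probe require $\Delta T$ to grow as a power of $1/\epsilon$. Joint shaping of probes and filters reduces this growth to a logarithm, with the best possible coefficient. In the limit of Eq. (3), a band of $B/2\pi$ hertz accommodates

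$$
N\simeq5.0\,\frac{(B/2\pi)\,T}{\ln(1/\epsilon)}
$$

qubits, and each additional unit of $\Delta T/2\pi$ buys 21.7 dB of suppression.

The optimal probe of Eq. (5) needs no new components, whereas the logarithmic law uses filters whose order grows as $\ln(1/\epsilon)$. Equation (3) takes $\epsilon\to0$ before $N\to\infty$, so it does not by itself predict the gain for a device at moderate $\epsilon$. Finding the best low-order filters in that regime, and testing their tolerance to fabrication errors and thermal noise, are natural next steps. Our bound also shows what any faster scheme must use: a resource outside the present model, such as additional drive ports, nonclassical probes, nonlinearity, time-dependent couplings or feedback.
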